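\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}

\title{Beating Stretch 2 on All Sparse Graphs\\ with Near-Constant Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approximate distance oracle (ADO) with stretch $\alpha$ stores an undirected graph so that the distance between any two vertices can be estimated quickly within a factor of $\alpha$.

P\v{a}tra\c{s}cu and Roditty showed that stretch $2$ is achievable on sparse graphs with $O(n^{5/3})$ space, and that under the set-intersection hypothesis any smaller stretch needs $\widetilde\Omega(n^2)$ space for constant query time. Kopelowitz, Korin and Roditty extended the lower bound to stretch $2-\eps$ with any constant additive error, on graphs of polylogarithmic degree. In the known sub-2 oracles for general sparse graphs, saving a factor $K$ in space costs query time polynomial in $K$.

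We show that the query time can be polylogarithmic in $K$. Every weighted graph with $m$ edges has a $(5/3+\eps)$-stretch ADO with $O(\log^3 m)$ query time whose space and deterministic construction time are $m^2/2^{\Omega((\log m)^{1/3}(\log\log m)^{2/3})}$. Query time $O((\log\log m)^4)$ already suffices to save more than every polylogarithmic factor. The same space and query bounds hold, with $n$ in place of $m$, for unweighted graphs of any density if an additive error of $4/3$ is allowed. Thus the $\widetilde\Omega(n^2)$ barrier at stretch $2$ fails for near-constant query time.

We also prove a converse to the reduction of P\v{a}tra\c{s}cu and Roditty. For every stretch strictly between $5/3$ and $2$, truly subquadratic space with constant (or polylogarithmic) query time is possible if and only if it is possible for set intersection over a small polynomial universe. Whether it is possible remains open.
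\end{abstract}

\section{Introduction}

Answering distance queries is among the basic tasks one may ask of a stored graph. Let $G=(V,E)$ be undirected, with $n$ vertices and $m$ edges, and let $d(u,v)$ be the distance between $u$ and $v$. A table of all distances answers a query at once but has $n^2$ entries. The graph itself is much smaller, but then each query needs a shortest path search. Allowing approximate answers opens up a wide range between these extremes.

\paragraph{Approximate distance oracles.}
An ADO with \emph{$(\alpha,\beta)$-stretch} returns, for any $u,v\in V$, a value $\hat d(u,v)$ with
\[
d(u,v)\le \hat d(u,v)\le \alpha\, d(u,v)+\beta .
\]
When $\beta=0$ we speak of stretch $\alpha$. The main interest is in constant or near-constant query time.

\paragraph{Stretch 2 and above.}
Thorup and Zwick~\cite{TZ05} obtained stretch $2k-1$ with $O(kn^{1+1/k})$ space and $O(k)$ query time. P\v{a}tra\c{s}cu and Roditty~\cite{PR14} obtained stretch $2$ with $O(m^{1/3}n^{4/3})$ space, and $(2,1)$-stretch for unweighted graphs with $O(n^{5/3})$ space, both with constant query time. Further tradeoffs for sparse graphs appear in~\cite{PRT12}.

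\paragraph{Stretch below 2.}
The known oracles with stretch below $2$ for general sparse graphs search a neighborhood of the query vertices~\cite{PoR13,AG13,Aga14}. For $m=\Ot(n)$, Agarwal~\cite{Aga14} obtains stretch $5/3$ with $\Ot(n^2/K)$ space and $\Ot(K)$ query time. Smaller stretches cost higher powers of $K$. With polylogarithmic query time, all of these oracles save only a polylogarithmic factor over the full table.

\paragraph{Conditional lower bounds and set intersection.}
The accepted explanation for this jump at stretch $2$ rests on the following problem.

\begin{problem}[Set intersection]\label{prob:si}
Preprocess sets $S_1,\dots,S_N\subseteq[D]$ so that, given $i$ and $j$, one can decide whether $S_i\cap S_j=\emptyset$.
\end{problem}

\begin{hypothesis}[\cite{PR14}; see also~\cite{CP10,GKLP17}]\label{hyp:si}
If $D=\log^c N$ for a sufficiently large constant $c$, then solving Problem~\ref{prob:si} with constant query time takes $\widetilde\Omega(N^2)$ space.
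\end{hypothesis}

Under this hypothesis, constant-time oracles with stretch below $2$ need $\widetilde\Omega(n^2)$ space on sparse graphs~\cite{PR14}. Kopelowitz, Korin and Roditty~\cite{KKR24} asked for which graphs the barrier can be avoided. They gave a truly subquadratic oracle with $(2,1-k)$-stretch\footnote{Here the estimate is at most $\max\{d(u,v),\,2d(u,v)+1-k\}$.} for unweighted graphs of maximum degree $n^{1/k-\Omega(1)}$. They also showed that the hypothesis rules out any multiplicative improvement: $(2-\eps,O(1))$-stretch needs $\widetilde\Omega(n^2)$ space even at polylogarithmic degree.

\subsection{Main results: Does the barrier survive near-constant query time?}

We show that it does not. No restriction on the degrees or on the structure of the graph is needed. Throughout, $\eps\in(0,1]$ is a fixed constant and space is measured in words.

\begin{theorem}\label{thm:main}
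Every undirected graph with $m$ edges and nonnegative weights has an ADO with stretch $5/3+\eps$ and query time $O(\log^3 m)$ whose space and deterministic construction time are
\[
m^2\big/\,2^{\Omega\left((\log m)^{1/3}(\log\log m)^{2/3}\right)} .
\]
\end{theorem}

For $m=\Ot(n)$ this is below $n^2/\log^c n$ for every $c$. Theorem~\ref{thm:main} is one point of the following tradeoff, which also covers dense unweighted graphs.

\begin{theorem}\label{thm:tradeoff}
There is an absolute constant $c_0>0$ with the following property. Let $\nu,K,s$ be integers with
\[
K\ge\log\nu,\qquad 1\le s\le\log K,\qquad \log^3K\le c_0\,s^2\log\nu .
\]
Then there is an ADO with $O(\nu^2/K)$ space and $O(4^s\log^2K)$ query time in each of the following cases.
\begin{enumerate}
\item The graph is weighted and has $\nu$ edges. The stretch is $5/3+\eps$, and the oracle is constructed deterministically in $\Ot(\nu^2/K)$ time.
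\item The graph is unweighted and has $\nu$ vertices and any number of edges. The stretch is $(5/3+\eps,\,4/3)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:points}
In both cases of Theorem~\ref{thm:tradeoff} one can obtain
\begin{enumerate}
\item space $O(\nu^2/2^{(\log\log\nu)^2})$ with query time $O((\log\log\nu)^4)$, and
\item space $O(\nu^{2-\gamma})$ with query time $\nu^{O(\gamma^{3/2})}$, for every sufficiently small constant $\gamma>0$.
\end{enumerate}
\end{corollary}

By the first item, the conclusion of the lower bound of~\cite{PR14}, and of the $(2-\eps,O(1))$ lower bound of~\cite{KKR24} for small $\eps$, is false once the query time is a polynomial in $\log\log n$. The second item improves the query time $\Ot(n^\gamma)$ of~\cite{Aga14} by a polynomial factor for small $\gamma$, at the price of $\eps$ in the stretch.

The oracle is built on a data structure for Problem~\ref{prob:si}.

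\begin{theorem}\label{thm:si}
Let $D,K\ge2$ and let $s$ be an integer with $1\le s\le\min\{\log K,\log D\}$. Suppose that
\[
C\,(\log K/s)^2\log D\le\log N,\qquad\text{where } C=84000 .
\]
Then Problem~\ref{prob:si} has a data structure with query time $T=O(4^s\log K\log D)$, space $O(TN^2/K)$ and deterministic construction time $\Ot(TN^2/K)$.
\end{theorem}

Our oracles stop short of two natural goals: their query time is not constant, and with polylogarithmic query time their space is $n^{2-o(1)}$ rather than $n^{2-\Omega(1)}$. In particular, we do not refute Hypothesis~\ref{hyp:si}, which concerns constant time. We do show that the question of truly subquadratic space is the same for all stretches in $(5/3,2)$, and that it is purely a question about sets.

\begin{theorem}\label{thm:equiv}
Fix $\alpha\in(5/3,2)$. The following are equivalent.
\begin{enumerate}
\item For some $\gamma>0$, every weighted graph has an ADO with stretch $\alpha$, space $O((m+n)^{2-\gamma})$ and constant query time.
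\item For some $\delta>0$, Problem~\ref{prob:si} with $D\le N^\delta$ has a data structure with space $O(N^{2-\delta})$ and constant query time.
\end{enumerate}
They remain equivalent if ``constant'' is replaced by ``polylogarithmic'' in both.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:overview} outlines the ideas and Section~\ref{sec:related} discusses related work. Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:lemmas} proves an algebraic identity and derives Theorem~\ref{thm:si} from it. Section~\ref{sec:upper} constructs the oracle and proves Theorems~\ref{thm:main} and~\ref{thm:tradeoff}. Section~\ref{sec:equiv} proves Theorem~\ref{thm:equiv} and explains why our method stops at $5/3$. Section~\ref{sec:conclusion} concludes.

\subsection{Overview of Results and Techniques}\label{sec:overview}

\subsubsection{Upper Bound: From Distances to a Small Universe}

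As in~\cite{TZ05,PR14}, we store all distances from about $n/K$ \emph{pivots}. A detour through the pivot of $u$ or of $v$ has stretch $5/3$, unless the shortest path begins and ends with long segments that stay far from all pivots. In that case the remaining middle segment has at most a third of the length, and a detour from the middle segment is cheap. This balance is the source of the constant $5/3$ in~\cite{AG13,Aga14}. Those oracles find the middle segment by trying the ways to leave the neighborhood of $u$, and this takes time at least $K$.

We avoid the search by using a second, tiny set $L$ of about $K^4$ \emph{landmarks}, common to the entire graph. Suppose that the first vertex $x$ of the middle segment is closer to the other end of that segment than to any landmark. Then the other end is among the $n/K^4$ vertices nearest to $x$. Only $O(n^2/K)$ pairs $(u,v)$ can be of this kind, so we store their answers. For every other pair, some landmark gives a good detour. After rounding, finding the best landmark takes $O(1)$ set-intersection queries over the universe $L$. The size of this universe is polynomial in the saving $K$, up to a factor $\log n$.

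\subsubsection{The Set-Intersection Data Structure}

We want the entries of $XY^{\mathsf T}$, where $X$ and $Y$ are $N\times D$ incidence matrices. Alman and Vassilevska Williams~\cite{AV26}, building on an identity of Sch\"onhage~\cite{Sch81}, discovered that an entry can be written using a few \emph{private} products, which are cheap at query time, and a few \emph{shared} values, each of which serves many entries. Karingula and Lovett~\cite{KL26} isolated this as a rule on a small tile of the matrix. Their rule has inner dimension $2$ and saves a factor $k$ on a tile of side $2^{\Theta(k)}$. We follow this plan with a different rule. It handles inner dimension $D$ in one step, and it saves a factor $K$ on a tile of side only $2^{O(\log^2K\log D)}$.

Index the entries of a tile by strings $\omega$ over an alphabet of size $K$. We define a function $\Phi$ from $X$ alone and a function $\Psi$ from $Y$ alone. The product $\Phi(\omega)\Psi(\omega)$ expands into the wanted inner product plus many cross terms. We arrange that every cross term ignores some coordinate of $\omega$. All cross terms that ignore the same coordinate can be added up in advance, in a table that is $K$ times smaller than the tile. A query multiplies two numbers and subtracts one table entry per coordinate.

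To make cross terms ignore a coordinate we use complementary sets. If one factor reads the coordinates in $P$, and the other reads those outside a different set $P'$ of the same size, then neither reads $P'\setminus P$. Logarithmically many coordinates provide enough such sets. We use this device twice: once to separate different inner indices, and once to separate different blocks of the tile.

Multiplying sums and then correcting for the cross terms goes back to Winograd~\cite{Win68} and to Pan's trilinear aggregation~\cite{Pan80}. Complementary sets are used in this way in the simultaneous double product construction of Cohn, Kleinberg, Szegedy and Umans~\cite{CKSU05}.

\subsection{Additional related work}\label{sec:related}

The data structure of~\cite{AV26} solves Problem~\ref{prob:si} for $D\le N^{1/18}$ with preprocessing time $O(N^2/D^{0.063})$ and query time $O(D^{0.437})$. It also gives some polynomial saving for every positive query exponent. See~\cite{CIMY26} for another simplification of the resulting 3SUM algorithm. Bil\`o et al.~\cite{BCC23} give near-2 and sub-2 multiplicative stretch on dense graphs with sublinear query time.

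Unconditional lower bounds are far from quadratic. Sommer, Verbin and Yu~\cite{SVY09} prove that stretch $\alpha$ with $t$ probes needs $n^{1+\Omega(1/(\alpha t))}/\log n$ space. Garg et al.~\cite{GHL26} prove an analogue of Hypothesis~\ref{hyp:si} for systematic data structures and a linear-size universe. Kadria and Roditty~\cite{KR26} observe that the best known oracles with $\Ot(1)$ query time return a walk through pivots of the two endpoints, and they prove lower bounds for that model. Our oracle is not of this form.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM with logarithmic word size. Weights are nonnegative integers, and distances fit in $O(1)$ words. Logarithms are base $2$, $[t]=\{1,\dots,t\}$, and $\Ot$ hides polylogarithmic factors. For a string $z$ and a set $P$ of coordinates, $z_P$ is the restriction of $z$ to $P$, listed in a fixed order.

We assume that $G$ is connected. Otherwise, record the component of each vertex and join the components by bridges, which changes no finite distance; $m$ then counts the bridges too. A weighted graph can be assumed to have $2m$ vertices and maximum degree $3$: replace each vertex $v$ by a path of $\deg(v)$ vertices joined by edges of weight zero.

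Let $N(v,t)$ be a set of $t$ vertices nearest to $v$ that includes $v$. If $a\in N(v,t)$ and $d(v,x)<d(v,a)$, then $x\in N(v,t)$. In a graph of maximum degree $3$, a truncated Dijkstra search finds $N(v,t)$ and the distances to it in $\Ot(t)$ time.

We use three standard tools, all deterministic.
\begin{itemize}
\item Given $n$ subsets of $[n]$ of size $t$, the greedy algorithm finds a set of size $O((n/t)\log n)$ that meets all of them, in $\Ot(nt)$ time.
\item A static dictionary on $k$ keys with $O(k)$ space and constant lookup time can be built in $O(k\log k)$ time~\cite{HMP01}.
\item Over a prime field of size $n^{O(1)}$, an $n\times n^{0.17}$ matrix can be multiplied by an $n^{0.17}\times n$ matrix in $\Ot(n^2)$ time~\cite{Cop82,Wil18}. This is used only for the construction time.
\end{itemize}

\section{Useful Lemmas}\label{sec:lemmas}

We need many sets of equal size whose pairwise differences each contain a member of a short list. A first reading may take $s=1$.

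\begin{lemma}\label{lem:sets}
Let $h\ge2$ and $s\ge1$ be integers, and put $b=\lceil(\log h)/s\rceil$. There are a ground set $\Gamma$ of size $10sb$, sets $P_1,\dots,P_h\subseteq\Gamma$ of size $|\Gamma|/2$, and a family $\mathcal T$ of at most $4^sb$ subsets of $\Gamma$ of size $s$, such that for all $k\ne l$ some $\tau\in\mathcal T$ satisfies $\tau\subseteq P_l\setminus P_k$.
\end{lemma}

\begin{proof}
A Hamming ball of radius $s-1$ in $\{0,1\}^{5s}$ has at most $2^{5sH(1/5)}\le2^{4s}$ points, where $H$ is the binary entropy. So we can greedily choose $2^s$ words $w^{0},\dots,w^{2^s-1}\in\{0,1\}^{5s}$ at pairwise distance at least $s$. Let $k_1,\dots,k_b$ be the digits of $k-1$ in base $2^s$, and set
\[
\Gamma=[b]\times[5s]\times\{0,1\},\qquad
P_k=\{(i,j,w^{k_i}_j): i\in[b],\ j\in[5s]\}.
\]
For each $i\in[b]$ and each ordered pair of distinct digits $(a,a')$, choose $s$ positions $j$ in which $w^a$ and $w^{a'}$ differ, and put the set of the $s$ triples $(i,j,w^{a'}_j)$ into $\mathcal T$. If $k\ne l$, then $k_i\ne l_i$ for some $i$, and the set chosen for $i$ and $(k_i,l_i)$ lies in $P_l\setminus P_k$.
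\end{proof}

\subsection{A Multiplication Rule with One Private Product}

Fix integers $D,q\ge2$ and $s\ge1$. We apply Lemma~\ref{lem:sets} twice, on disjoint ground sets.
\begin{itemize}
\item With $h=D$ we obtain $\Gamma_1$, sets $P_k$ for $k\in[D]$, and $\mathcal T_1$. Let $Z=[q]^{\Gamma_1}$.
\item With $h=|Z|$ we obtain $\Gamma_2$, sets $Q_z$ for $z\in Z$, and $\mathcal T_2$.
\end{itemize}
Write $\bar P_k=\Gamma_1\setminus P_k$ and $\bar Q_z=\Gamma_2\setminus Q_z$. Let
\[
\mathcal T=\mathcal T_1\cup\mathcal T_2,\qquad
\Omega=[q]^{\Gamma_1}\times[q]^{\Gamma_2},\qquad
M=q^{(|\Gamma_1|+|\Gamma_2|)/2}.
\]
For $\omega\in\Omega$ and $\tau\in\mathcal T$, let $\omega_{-\tau}$ be $\omega$ with the coordinates in $\tau$ deleted. It takes $M^2/q^s$ values.

Split $\Gamma_1$ into two halves $\Gamma'$ and $\Gamma''$. For $\omega=(z,o)\in\Omega$ define
\[
\row(z,o)=(z_{\Gamma'},\,o_{Q_z}),\qquad
\col(z,o)=(z_{\Gamma''},\,o_{\bar Q_z}).
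\]
Both are strings of length $(|\Gamma_1|+|\Gamma_2|)/2$ over $[q]$, which we identify with elements of $[M]$. The map $\omega\mapsto(\row(\omega),\col(\omega))$ is a bijection from $\Omega$ to $[M]^2$. Indeed, a pair of strings determines $z$, hence $Q_z$, and hence $o$.

\begin{lemma}\label{lem:identity}
Let $X$ and $Y$ be $M\times D$ matrices over a field. There are functions $\Phi$ and $\Psi$ on $\Omega$, and a table $J_\tau$ with $M^2/q^s$ entries for each $\tau\in\mathcal T$, such that for every $\omega\in\Omega$,
\begin{equation}\label{eq:identity}
\sum_{k=1}^D X[\row(\omega),k]\;Y[\col(\omega),k]
=\Phi(\omega)\Psi(\omega)-\sum_{\tau\in\mathcal T}J_\tau(\omega_{-\tau}).
\end{equation}
Each value of $\Phi$ is a sum of at most $D|Z|$ entries of $X$, and each value of $\Psi$ is a sum of at most $D|Z|$ entries of $Y$. Each entry of $J_\tau$ is a sum of at most $D^2|Z|^2$ products of an entry of $X$ and an entry of $Y$. The positions of all these entries do not depend on $X$ or $Y$.
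\end{lemma}

\begin{proof}
For $k,l\in[D]$ and $z',z''\in Z$ define functions on $\Omega$ by
\begin{align*}
f_{k,z'}(z,o)&=\mathbf 1[z_{P_k}=z'_{P_k}]\cdot X[\row(z',o),k],\\
g_{l,z''}(z,o)&=\mathbf 1[z_{\bar P_l}=z''_{\bar P_l}]\cdot Y[\col(z'',o),l].
\end{align*}
The function $f_{k,z'}$ depends only on the coordinates in $P_k\cup Q_{z'}$, and $g_{l,z''}$ depends only on those in $\bar P_l\cup\bar Q_{z''}$. Therefore their product does not depend on the coordinates in
\begin{equation}\label{eq:ignored}
(P_l\setminus P_k)\ \cup\ (Q_{z''}\setminus Q_{z'}).
\end{equation}
Let $\Phi=\sum_{k,z'}f_{k,z'}$ and $\Psi=\sum_{l,z''}g_{l,z''}$, and expand $\Phi\Psi$.

If $(k,z')\ne(l,z'')$, then by Lemma~\ref{lem:sets} the set~\eqref{eq:ignored} contains some $\tau\in\mathcal T$. Assign the term $f_{k,z'}\,g_{l,z''}$ to one such $\tau$. Let $J_\tau$ be the sum of the terms assigned to $\tau$. It is a function of $\omega_{-\tau}$.

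The remaining terms are $f_{k,z'}\,g_{k,z'}$. At $\omega=(z,o)$ such a term vanishes unless $z$ agrees with $z'$ on both $P_k$ and $\bar P_k$, that is, unless $z'=z$. In that case it equals $X[\row(\omega),k]\,Y[\col(\omega),k]$. Summing over $k$ gives~\eqref{eq:identity}.
\end{proof}

\subsection{The Set-Intersection Data Structure}

\begin{proof}[Proof of Theorem~\ref{thm:si}]
Use the rule above with $q=2^{\lceil(\log K)/s\rceil}$. Then $q^s\ge K$ and $\log q\le 2(\log K)/s$.

\emph{Parameters.} Let $\lambda=\log|Z|=|\Gamma_1|\log q$. Since $s\le\log D$, we have $10\log D\le|\Gamma_1|\le20\log D$. Hence
\[
10s\le\lambda\le 40\log D\cdot(\log K)/s,
\qquad 10\lambda\le|\Gamma_2|\le20\lambda .
\]
It follows that
\[
\log M\le\tfrac{21}{2}\,\lambda\log q\le840\,(\log K/s)^2\log D\le\tfrac1{100}\log N .
\]
In the other direction, $M\ge|Z|^5$, $|Z|\ge D^{10}$ and $|Z|\ge q^s\ge K$. So both $D^2|Z|^2$ and $K$ are at most $M$. Finally,
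\[
|\mathcal T|\le4^s\big(\lceil(\log D)/s\rceil+\lceil\lambda/s\rceil\big)=O(4^s\log K\log D).
\]
Let $T=|\mathcal T|$.

\emph{What is stored.} Work modulo a prime $p$ with $D<p\le2D$. Add empty sets so that $M$ divides $N$; this at most doubles $N$. Cut the $N\times D$ incidence matrix into $N/M$ bands $X_1,X_2,\dots$ of $M$ rows each. Apply Lemma~\ref{lem:identity} to every ordered pair $(X_I,X_{I'})$. The function $\Phi$ depends only on $I$, and $\Psi$ only on $I'$. We store:
\begin{itemize}
\item $\Phi$ and $\Psi$ for every band, in $O(NM)$ words;
\item all tables $J_\tau$ for every pair of bands, in $(N/M)^2\cdot TM^2/q^s\le TN^2/K$ words;
\item for every position in $[M]^2$, the corresponding $\omega$ and the addresses of its $T$ projections $\omega_{-\tau}$, in $O(TM^2)$ words.
\end{itemize}
Since $K\le M\le N^{1/100}$, the total is $O(TN^2/K)$.

\emph{Queries.} Given $i$ and $j$, find their bands and their position within the tile, and evaluate the right side of~\eqref{eq:identity} in $O(T)$ time. The result is $|S_i\cap S_j|$ modulo $p$, which determines $|S_i\cap S_j|$ because $p>D$.

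\emph{Construction.} The set systems and the address tables take $M^{O(1)}$ time with a small exponent, and $\Phi$ and $\Psi$ take $\Ot(NM^2)$ time. Both are within the claimed bound. Now fix $\tau$ and one position of $J_\tau$. As $(I,I')$ varies, the values at this position form an $(N/M)\times(N/M)$ matrix. By the last part of Lemma~\ref{lem:identity}, it is the product of an $(N/M)\times M$ matrix of entries from the bands $X_I$ and an $M\times(N/M)$ matrix of entries from the bands $X_{I'}$. Since $M\le(N/M)^{0.17}$, this product takes $\Ot((N/M)^2)$ time. There are at most $TM^2/K$ positions in all, so the total is $\Ot(TN^2/K)$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We treat two kinds of graphs together, distinguished by a parameter $\beta$:
\begin{itemize}
\item weighted graphs of maximum degree $3$, for which $\beta=0$;
\item unweighted graphs of arbitrary degree, for which $\beta=1$.
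\end{itemize}
The following lemma uses set intersection as a black box.

\begin{lemma}\label{lem:reduction}
Let $G$ be a graph of either kind with $n$ vertices, and let $K\ge2$ be an integer with $K^5\le n$. Then $G$ has an ADO with $(5/3+\eps,\,4\beta/3)$-stretch that consists of $O((n^2/K)\log n)$ words and one instance of Problem~\ref{prob:si}. The instance has $N$ sets, where $n\le N=O(n)$, and universe size $O(K^4\log n)$. A query takes $O(1)$ set-intersection queries and $O(1)$ further time. If $\beta=0$, the oracle and the sets can be computed deterministically in $\Ot(n^2/K)$ time, apart from the preprocessing of the instance.
\end{lemma}

\subsection{The Construction Algorithm}

\paragraph{Pivots.}
Let $A$ consist of a set of size $O((n/K)\log n)$ that meets every $N(u,K)$, together with all vertices that lie in more than $K^2$ of the sets $N(u,K)$. There are at most $n/K$ vertices of the latter kind. Let $p(u)$ be a vertex of $A$ nearest to $u$, and define
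\[
r(u)=d(u,p(u)),\qquad B(u)=\{x: d(u,x)<r(u)\}.
\]
Then $B(u)\subseteq N(u,K)\setminus A$. So $|B(u)|\le K$, and every vertex lies in at most $K^2$ of the sets $B(u)$. We store $p(u)$ and $r(u)$ for all $u$, and all distances between $A$ and $V$. The first estimate is
\[
e_1(u,v)=\min\{\,r(u)+d(p(u),v),\ r(v)+d(p(v),u)\,\}.
\]

\paragraph{Landmarks.}
Let $t=\lceil n/K^4\rceil$, and let $L$ be a set of size $O(K^4\log n)$ that meets every $N(x,t)$. Define
\[
R(x)=\min_{\ell\in L}d(x,\ell),\qquad W(x)=\{x\}\cup\{y: d(x,y)<R(x)\}.
\]
Then $W(x)\subseteq N(x,t)$.

\paragraph{Stored pairs.}
If $\beta=1$, let $B^+(u)=B(u)$. If $\beta=0$, let $B^+(u)$ consist of $B(u)$ and all neighbors of its vertices. For $x\in B^+(u)$, let $d^+(u,x)$ be the length of a shortest path from $u$ to $x$ all of whose vertices, except possibly $x$, lie in $B(u)$. Note that $d^+(u,x)=d(u,x)$ for $x\in B(u)$. The second estimate is
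\[
e_2(u,v)=\min\{\,d^+(u,x)+d(x,y)+d^+(v,y): x\in B^+(u),\ y\in B^+(v)\cap W(x)\,\}.
\]
A minimum over an empty set is $\infty$. We store the finite values of $e_2$ in a dictionary.

\paragraph{The sets.}
Let $\eta=1/\lceil3/\eps\rceil$. For each $u\in V$ and each integer $a$ with $0\le a\le5/\eta$, let
\[
S_{u,a}=\{\ell\in L: d(u,\ell)\le a\,\eta\, r(u)\}.
\]
These $O(n)$ subsets of $L$ form the instance of Problem~\ref{prob:si}. Each vertex rounds distances at its own scale $r(u)$, so the number of sets does not depend on the range of the weights. The third estimate is
\[
e_3(u,v)=\min\{\,\lfloor a\,\eta\, r(u)+b\,\eta\, r(v)\rfloor: S_{u,a}\cap S_{v,b}\ne\emptyset\,\}.
\]

\paragraph{Queries.}
If $u=v$, return $0$. Otherwise return $\hat d(u,v)=\min\{e_1,e_2,e_3\}$. This takes $O(1/\eta^2)=O(1)$ set-intersection queries and constant further time.

\begin{claim}\label{clm:space}
The space and construction time are as stated in Lemma~\ref{lem:reduction}.
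\end{claim}

\begin{proof}
The pivot table has $O((n^2/K)\log n)$ entries. For the dictionary, we count the quadruples $(u,x,y,v)$ with $x\in B^+(u)$, $y\in W(x)$ and $y\in B^+(v)$. Given $u$, there are at most $4K$ choices of $x$. Given $x$, there are at most $t\le2n/K^4$ choices of $y$. Given $y$, there are at most $4K^2$ choices of $v$, because $B(v)$ must contain $y$ or, if $\beta=0$, one of its at most three neighbors. So there are at most $32n^2/K$ quadruples.

Let $\beta=0$. Truncated Dijkstra searches and the greedy algorithm give all sets $N(u,K)$ and $N(x,t)$, and then $A$ and $L$, in $\Ot(nK+nt)$ time. Full searches from $A\cup L$ take $\Ot(n^2/K+nK^4)=\Ot(n^2/K)$ time. The sets $B^+(u)$, the values $d^+$, and for each $y$ the list of all $v$ with $y\in B^+(v)$, are read off the truncated searches. We then enumerate the quadruples and build the dictionary in $\Ot(n^2/K)$ time.
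\end{proof}

\begin{claim}\label{clm:middle}
Suppose that $r(u),r(v)>0$. Then either $e_2(u,v)=d(u,v)$, or some vertex $x$ on a shortest path from $u$ to $v$ satisfies
\begin{equation}\label{eq:middle}
r(u)+r(v)+R(x)\le d(u,v)+2\beta .
\end{equation}
\end{claim}

\begin{proof}
Let $u=w_0,\dots,w_h=v$ be a shortest path. Its vertices in $B(u)$ form a nonempty prefix $w_0,\dots,w_i$. Its vertices in $B(v)$ form a nonempty suffix $w_j,\dots,w_h$.

If $j\le i$, then taking $x=y=w_i$ shows that $e_2(u,v)=d(u,v)$. If $\beta=0$ and $j=i+1$, then taking $x=y=w_j$ shows the same. In the remaining cases choose $x$ and $y$ as follows.
\begin{itemize}
\item If $\beta=0$, let $x=w_{i+1}$ and $y=w_{j-1}$. Then $d(u,x)\ge r(u)$ and $d(v,y)\ge r(v)$.
\item If $\beta=1$, let $x=w_i$ and $y=w_j$. Since $w_{i+1}\notin B(u)$ and $w_{j-1}\notin B(v)$, we have $d(u,x)\ge r(u)-1$ and $d(v,y)\ge r(v)-1$.
\end{itemize}
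In both cases $x\in B^+(u)$, $y\in B^+(v)$, and $x$ is not after $y$ on the path. The path itself shows that $d^+(u,x)=d(u,x)$ and $d^+(v,y)=d(v,y)$. So if $y\in W(x)$, then $e_2(u,v)=d(u,v)$. Otherwise $d(x,y)\ge R(x)$, and
\[
d(u,v)=d(u,x)+d(x,y)+d(y,v)\ge r(u)+r(v)+R(x)-2\beta. \qedhere
\]
\end{proof}

\begin{claim}\label{clm:stretch}
For all $u,v\in V$ we have $d(u,v)\le\hat d(u,v)\le(5/3+\eps)\,d(u,v)+4\beta/3$.
\end{claim}

\begin{proof}
Let $u\ne v$ and write $d=d(u,v)$. Each finite estimate is at least the length of some walk from $u$ to $v$. For $e_3$ the walk passes through a common landmark, and rounding down is harmless because its length is an integer. Hence $\hat d(u,v)\ge d$.

For the upper bound, we may assume that $e_2\ne d$ and $e_1>\frac53d+\frac43\beta$. Let $\rho=\min\{r(u),r(v)\}$. The triangle inequality gives $e_1\le d+2\rho$, so
\begin{equation}\label{eq:rho}
\rho>\tfrac13d+\tfrac23\beta .
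\end{equation}
In particular $\rho>0$, and Claim~\ref{clm:middle} provides a vertex $x$ satisfying~\eqref{eq:middle}. Combining~\eqref{eq:middle} with~\eqref{eq:rho} gives
\[
R(x)\le d+2\beta-2\rho<\tfrac13d+\tfrac23\beta .
\]
Let $\ell$ be a landmark nearest to $x$. Since $x$ lies on a shortest path,
\begin{equation}\label{eq:detour}
d(u,\ell)+d(\ell,v)\le d+2R(x)<\tfrac53d+\tfrac43\beta<5\rho ,
\end{equation}
where the last step uses~\eqref{eq:rho}. Therefore
\[
a=\left\lceil\frac{d(u,\ell)}{\eta\, r(u)}\right\rceil
\qquad\text{and}\qquad
b=\left\lceil\frac{d(v,\ell)}{\eta\, r(v)}\right\rceil
\]
are at most the integer $5/\eta$, and $\ell\in S_{u,a}\cap S_{v,b}$. By~\eqref{eq:detour} and~\eqref{eq:middle},
\[
e_3\le d(u,\ell)+d(\ell,v)+\eta\,(r(u)+r(v))
\le\tfrac53d+\tfrac43\beta+\eta\,(d+2\beta).
\]
We have $\beta\le d$, because distinct vertices of an unweighted graph are at distance at least $1$. So the last term is at most $3\eta d\le\eps d$.
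\end{proof}

Claims~\ref{clm:space} and~\ref{clm:stretch} prove Lemma~\ref{lem:reduction}.

\subsection{Proof of the Main Upper Bound Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $c_0=1/(160C)$, with $C$ as in Theorem~\ref{thm:si}. We may assume that $\nu$ is large. In the weighted case, first reduce the maximum degree to $3$. In both cases the graph now has $n$ vertices, where $\nu\le n\le2\nu$.

Since $s\le\log K$, the assumption gives $K\le\nu^{c_0}$. Apply Lemma~\ref{lem:reduction} with $K_1=\lceil K\log\nu\rceil\le2K^2$ in place of $K$; note that $K_1^5\le n$. Its tables take $O(\nu^2/K)$ words. Its universe has size $O(K_1^4\log\nu)=O(K^9)$, and we pad it to size $D=K^{10}$.

Store the sets using Theorem~\ref{thm:si}, with $K^4$ in place of $K$. The theorem applies because
\[
C\,(4\log K/s)^2\cdot10\log K=160\,C\,\frac{\log^3K}{s^2}\le\log\nu\le\log N .
\]
Its query time is $T=O(4^s\log^2K)$. Since $4^s\le K^2$, we have $T=O(K^3)$. Thus its space is $O(TN^2/K^4)=O(\nu^2/K)$, and its construction time is $\Ot(\nu^2/K)$.
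\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:tradeoff} with
\[
\nu=m,\qquad s=\lceil\log\log m\rceil,\qquad
\log K=\lfloor(c_0s^2\log m)^{1/3}\rfloor .
\]
The conditions hold for large $m$. The query time is $O(\log^2m\cdot\log^2K)=O(\log^3m)$. The polylogarithmic factor in the construction time is absorbed by the exponent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
For the first item take $s=1$ and $\log K=\lceil(\log\log\nu)^2\rceil$. For the second take $K=\lceil\nu^\gamma\rceil$ and $s=\lceil(\log^3K/(c_0\log\nu))^{1/2}\rceil$. If $\gamma\le c_0/4$ and $\nu$ is large, then $s\le\log K$ and $s=O(\gamma^{3/2}\log\nu)$.
\end{proof}

\section{Equivalence with Set Intersection}\label{sec:equiv}

\subsection{Stretch Between 5/3 and 2}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume the second statement. We may take $\delta\le1$. Reduce the maximum degree to $3$, so that the graph has $n'=O(m+n)$ vertices. Apply Lemma~\ref{lem:reduction} with $\eps=\alpha-5/3$ and $K=\lfloor n'^{\,\delta/5}\rfloor$. For large $n'$, the universe has size $O(n'^{\,4\delta/5}\log n')\le N^\delta$. So the assumed data structure applies, and the total space is $O(n'^{\,2-\delta/5}\log n')$. A query makes $O(1)$ calls to the data structure.

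The other direction is the reduction of~\cite{PR14}. Assume the first statement, with $\gamma\le1$, and put $\delta=\gamma/3$. Given $N$ subsets of $[D]$ with $D\le N^\delta$, form a graph with a vertex for each element and two vertices $u_i,v_i$ for each set. Join both $u_i$ and $v_i$ to the elements of $S_i$. Then $d(u_i,v_j)=2$ if $S_i$ and $S_j$ intersect, and $d(u_i,v_j)\ge4$ otherwise. An oracle with stretch $\alpha<2$ separates these cases in one query. The graph has $O(N^{1+\delta})$ vertices and edges, and $(1+\delta)(2-\gamma)\le2-\delta$.

Both reductions preserve constant and polylogarithmic query time.
\end{proof}

\subsection{Stretch Below 5/3}

Below $5/3$, a problem with a large universe appears.

\begin{observation}\label{obs:below}
Let $Y$ be a $U\times U$ Boolean matrix, and let $S_1,\dots,S_N\subseteq[U]$ have size at most $k$. There is an unweighted graph with at most $2Nk+U^2$ edges on which any ADO with stretch below $5/3$ decides, in one query, whether $Y$ has a $1$ in the submatrix $S_i\times S_j$.
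\end{observation}

\begin{proof}
Use four layers: vertices $u_i$, the rows of $Y$, the columns of $Y$, and vertices $v_j$. Join $u_i$ to the rows in $S_i$, join $v_j$ to the columns in $S_j$, and join a row to a column when their entry is $1$. The distance from $u_i$ to $v_j$ is $3$ if the submatrix contains a $1$. Otherwise it is at least $5$, by parity.
\end{proof}

For $U=\sqrt N$ the graph has $O(Nk)$ edges. Viewed as set intersection, this problem has a universe of size $\sqrt N$, which is outside the range of Theorem~\ref{thm:si}. Even for $D=N^\delta$ with a small constant $\delta$, that theorem requires $s=\Omega(\log K)$, so its query time is polynomial in the saving. This shows where our method ends. It is not a lower bound.

\section{Conclusion}\label{sec:conclusion}

On sparse graphs, stretch $5/3+\eps$ is compatible with near-constant query time and space that is smaller than quadratic by more than any polylogarithmic factor. With polylogarithmic query time the saving is at least $2^{\Omega((\log n)^{1/3})}$, and the construction time enjoys the same saving.

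Two questions remain. Can the saving be made polynomial while the query time stays polylogarithmic? By Theorem~\ref{thm:equiv}, the answer is the same for every stretch in $(5/3,2)$ and depends only on set intersection. And can a superpolylogarithmic saving with polylogarithmic query time be obtained below stretch $5/3$? By Observation~\ref{obs:below}, this would require progress on the submatrix problem.

\begin{thebibliography}{99}
\small
\bibitem{Aga14} R.~Agarwal. The space-stretch-time tradeoff in distance oracles. In \emph{ESA}, 2014.
\bibitem{AG13} R.~Agarwal and P.~B. Godfrey. Distance oracles for stretch less than 2. In \emph{SODA}, 2013.
\bibitem{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{BCC23} D.~Bil\`o, S.~Chechik, K.~Choudhary, S.~Cohen, T.~Friedrich and M.~Schirneck. Improved approximate distance oracles: Bypassing the Thorup--Zwick bound in dense graphs. arXiv:2307.11677, 2023.
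\bibitem{CIMY26} T.~M. Chan, R.~Itakura, Z.~Ma and Y.~Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.
\bibitem{CP10} H.~Cohen and E.~Porat. On the hardness of distance oracle for sparse graph. arXiv:1006.1117, 2010.
\bibitem{CKSU05} H.~Cohn, R.~Kleinberg, B.~Szegedy and C.~Umans. Group-theoretic algorithms for matrix multiplication. In \emph{FOCS}, 2005.
\bibitem{Cop82} D.~Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.}, 11(3), 1982.
\bibitem{GHL26} S.~Garg, S.~He, Y.~Li, P.~A. Papakonstantinou and X.~Yang. Systematic data structure lower bounds via the query-with-sketch model. arXiv:2609.18024, 2026.
\bibitem{GKLP17} I.~Goldstein, T.~Kopelowitz, M.~Lewenstein and E.~Porat. Conditional lower bounds for space/time tradeoffs. In \emph{WADS}, 2017.
\bibitem{HMP01} T.~Hagerup, P.~B. Miltersen and R.~Pagh. Deterministic dictionaries. \emph{J. Algorithms}, 41(1), 2001.
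\bibitem{KR26} A.~Kadria and L.~Roditty. A tight space lower bound for pivot-based distance oracles. arXiv:2610.29624, 2026.
\bibitem{KL26} S.~R. Karingula and S.~Lovett. A simplified proof of polynomial improvements for 3SUM and APSP. arXiv:2610.15663, 2026.
\bibitem{KKR24} T.~Kopelowitz, A.~Korin and L.~Roditty. On the space usage of approximate distance oracles with sub-2 stretch. In \emph{ICALP}, 2024.
\bibitem{Pan80} V.~Y. Pan. New fast algorithms for matrix operations. \emph{SIAM J. Comput.}, 9(2), 1980.
\bibitem{PR14} M.~P\v{a}tra\c{s}cu and L.~Roditty. Distance oracles beyond the Thorup--Zwick bound. \emph{SIAM J. Comput.}, 43(1), 2014.
\bibitem{PRT12} M.~P\v{a}tra\c{s}cu, L.~Roditty and M.~Thorup. A new infinity of distance oracles for sparse graphs. In \emph{FOCS}, 2012.
\bibitem{PoR13} E.~Porat and L.~Roditty. Preprocess, set, query! \emph{Algorithmica}, 67(4), 2013.
\bibitem{Sch81} A.~Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J. Comput.}, 10(3), 1981.
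\bibitem{SVY09} C.~Sommer, E.~Verbin and W.~Yu. Distance oracles for sparse graphs. In \emph{FOCS}, 2009.
\bibitem{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 52(1), 2005.
\bibitem{Wil18} R.~R. Williams. Faster all-pairs shortest paths via circuit complexity. \emph{SIAM J. Comput.}, 47(5), 2018.
\bibitem{Win68} S.~Winograd. A new algorithm for inner product. \emph{IEEE Trans. Computers}, C-17(7), 1968.
\end{thebibliography}

\end{document}
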